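\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\widetilde}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}

\title{\Large\bf A sharp logarithmic analogue in digraphs\\ for the Nine Dragon Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(D)$ be the fractional arboricity of a digraph $D$. Gao and Yang conjectured that if $\gamma(D)\le k+\frac{d-k}{d+1}$ and $\Delta^-(D)\le k+1$, then the arcs of $D$ can be partitioned into $k+1$ branchings, one of which has maximum out-degree at most $d$. They proved this for $d\le k$.

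We show that, for all $k$ and $d$, the statement holds for digraphs on $n$ vertices when the out-degree bound $d$ is replaced by $d\ln n+O_{k,d}(1)$. More precisely, for every rational $\alpha$ with $k+\frac1{k+1}<\alpha<k+1$, the best out-degree bound that follows from $\gamma(D)\le\alpha$ and $\Delta^-(D)\le k+1$ is $(k+o(1))\log_\Lambda n$. Here $\Lambda=\Lambda(k,\alpha)>1$ is defined by an explicit finite system of inequalities. This gives the asymptotically optimal replacement for the conjectured bound whenever $d>k+1+\frac1k$. We estimate $\Lambda$ for all $\alpha$ and evaluate it for infinitely many.
\end{abstract}

\section{Introduction}

Graphs and digraphs are finite and loopless, and parallel edges or arcs are allowed. To \emph{decompose} a graph or digraph is to partition its edges or arcs into subgraphs. The \emph{fractional arboricity} of a graph $G$ is
\[
\gamma(G)=\max_{H\subseteq G,\ |V(H)|>1}\frac{|E(H)|}{|V(H)|-1},
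\]
taken to be $0$ if $G$ has one vertex. For a digraph $D$, the number $\gamma(D)$ refers to the underlying graph. Nash-Williams \cite{NW} proved that $G$ decomposes into $k$ forests exactly when $\gamma(G)\le k$. The Nine Dragon Tree (NDT) Theorem gives a meaning to the fractional part of $\gamma(G)$. It was conjectured by Montassier, Ossona de Mendez, Raspaud and Zhu \cite{MORZ} and proved by Jiang and Yang.

\begin{theorem}[The NDT Theorem, \cite{JY}]
If $\gamma(G)\le k+\frac{d}{k+d+1}$, then $G$ has a decomposition into $k+1$ forests in which one forest has maximum degree at most $d$.
\end{theorem}

Later strengthenings are due to Mies and Moore \cite{MM1,MM2}.

An \emph{$s$-arborescence} is an oriented tree in which every vertex can be reached from the root $s$. A \emph{branching} is a vertex-disjoint union of arborescences. We write $\Delta^-(D)$ and $\Delta^+(D)$ for the maximum in-degree and out-degree of $D$. The directed counterpart of Nash-Williams' theorem is due to Frank.

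\begin{theorem}[\cite{Frank}]\label{frank}
A digraph $D$ is the union of $k$ arc-disjoint branchings if and only if $\Delta^-(D)\le k$ and $\gamma(D)\le k$.
\end{theorem}

Gao and Yang proposed a refinement in the spirit of the NDT Theorem.

\begin{conjecture}[\cite{GY}]\label{conj}
Let $k,d\ge1$ be integers. Every digraph $D$ with $\Delta^-(D)\le k+1$ and $\gamma(D)\le k+\frac{d-k}{d+1}$ has a decomposition into branchings $B_1,\dots,B_{k+1}$ such that $\Delta^+(B_{k+1})\le d$.
\end{conjecture}

\begin{theorem}[\cite{GY}]\label{gy}
Conjecture~\ref{conj} holds when $d\le k$.
\end{theorem}

They also proved a version for pseudo-branchings, in which directed cycles are allowed, for all $k$ and $d$. The recent paper \cite{Gao} still lists $d\le k$ as the known case of the conjecture. In that case $\gamma(D)\le k$, so only the in-degrees have to be lowered by removing $B_{k+1}$. For $d>k$, removing $B_{k+1}$ must lower the fractional arboricity as well.

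Fix $k\ge1$. For $0\le\alpha\le k+1$, let $f_k(\alpha,n)$ be the least $d$ such that every digraph $D$ with at most $n$ vertices, $\Delta^-(D)\le k+1$ and $\gamma(D)\le\alpha$ decomposes into branchings $B_1,\dots,B_{k+1}$ with $\Delta^+(B_{k+1})\le d$. Conjecture~\ref{conj} asserts that $f_k(k+\frac{d-k}{d+1},n)\le d$. At the other extreme, a star with arcs of multiplicity $k+1$ shows that $f_k(k+1,n)=n-1$.

We determine the asymptotic growth of $f_k(\alpha,n)$. Throughout, $\delta=k+1-\alpha$. For a function $\varphi$ and a finite set or multiset $I$, let $\wt\varphi(I)=\sum_{x\in I}\varphi(x)$, and let $\sum I$ be the sum of the elements of $I$.

\begin{definition}\label{def}
Let $\alpha$ be rational with $k+\frac1{k+1}<\alpha<k+1$, and write $\delta=q/p$ in lowest terms. A \emph{type} is a pair $(I,O)$ of finite multisets of elements of $\{1,\dots,p\}$ with
\[
|I|\le k+1\qquad\text{and}\qquad \textstyle\sum I\ge q+\sum O .
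\]
It is \emph{narrow} if $|I|=1$. A number $\theta\ge1$ is \emph{feasible} if there is a nonzero function $\varphi:\{1,\dots,p\}\to\mathbb R_{\ge0}$ such that
\[
\wt\varphi(I)\ge\wt\varphi(O)\ \text{ for every type},\qquad
\wt\varphi(I)\ge\theta\,\wt\varphi(O)\ \text{ for every narrow type}.
\]
Let $\Lambda=\Lambda(k,\alpha)$ be the supremum of the feasible numbers.
\end{definition}

There are finitely many types. A type records the values of a flow on the in-arcs and out-arcs of a vertex, when arcs have capacity $p$ and the vertex consumes at least $q$ units. The number $\Lambda$ is an expansion rate of the kind studied by von Neumann \cite{vN}. Our main result is the following.

\begin{theorem}\label{main}
For every $k\ge1$ and every rational $\alpha$ with $k+\frac1{k+1}<\alpha<k+1$,
\[
f_k(\alpha,n)=(k+o(1))\log_\Lambda n\qquad(n\to\infty).
\]
\end{theorem}

The next theorem locates $\Lambda$. In particular, it shows that $1<\Lambda<\infty$.

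\begin{theorem}\label{est}
Let $k$ and $\alpha$ be as in Theorem~\ref{main}, and put $\lambda=\frac{k-\delta}{k-(k+1)\delta}$.
\begin{itemize}
\item[(i)] $\lambda\le\Lambda\le\lambda^{1+1/k}$.
\item[(ii)] $\Lambda^j\le\frac{k}{k-(jk+1)\delta}$ for every integer $j\ge1$ with $(jk+1)\delta<k$.
\item[(iii)] If $\alpha=k+\frac{b+1}{(k+1)b+1}$ for an integer $b\ge1$, then $\Lambda=\lambda=kb+1$.
\end{itemize}
\end{theorem}

Since $f_k$ is monotone in $\alpha$, it follows that $f_k(\alpha,n)=\Theta(\log n)$ for every real $\alpha$ in this interval. Since $\lambda\to\infty$ as $\alpha$ decreases to $k+\frac1{k+1}$, it also follows that $f_k(\alpha,n)=o(\log n)$ for $\alpha\le k+\frac1{k+1}$. Under the hypothesis of Conjecture~\ref{conj} we obtain the following.

\begin{corollary}\label{cor}
Let $k,d\ge1$ be integers and $\alpha=k+\frac{d-k}{d+1}$.
\begin{itemize}
\item[(i)] $f_k(\alpha,n)\le d\ln n+O_{k,d}(1)$.
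\item[(ii)] If $d>k+1+\frac1k$, then $f_k(\alpha,n)=(c_{k,d}+o(1))\ln n$ for a constant $c_{k,d}>0$, so the bound $d$ in Conjecture~\ref{conj} does not hold. For fixed $k$ and $d\to\infty$, we have $c_{k,d}\sim\frac{kd}{k+1}$.
\end{itemize}
\end{corollary}

For example, the optimal bound is $(1+o(1))\log_3n$ for $(k,d)=(1,4)$, and $(1+o(1))\log_2n$ for $(k,d)=(1,5)$. We do not determine the second-order term in Theorem~\ref{main}, nor a closed formula for $\Lambda$ in general. The pairs with $d=k+1$ and the pair $(1,3)$ are covered by neither Theorem~\ref{gy} nor Corollary~\ref{cor}(ii). For them we prove only the bound $o(\log n)$.

The upper bound is proved by induction. Section~\ref{sec-ext} shows how to extend a solution from an induced subdigraph $D[Y]$ to $D$ while controlling the out-degrees of prescribed vertices. Section~\ref{sec-up} finds a small set $Y$ to which this applies. Section~\ref{sec-low} contains the matching construction and the proofs of Theorem~\ref{est} and Corollary~\ref{cor}.

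We finish with some notation. Let $D=(V,A)$ satisfy $\Delta^-(D)\le k+1$ and $\gamma(D)\le\alpha\le k+1$. Obtain $D^+$ by adding a vertex $s$ and $k+1-d_D^-(v)$ arcs from $s$ to each $v\in V$. For $X\subseteq V$, let $A[X]$ be the arc set of $D[X]$, let $\partial^-(X)$ be the set of arcs of $D^+$ entering $X$, and let $\rho(X)=|\partial^-(X)|$. For $X\ne\emptyset$,
\begin{equation}\label{rho}
\rho(X)=(k+1)|X|-|A[X]|\ge\delta|X|+\alpha\ge k+1 .
\end{equation}
For $Y\subseteq V$, we identify the arcs of $D[Y]^+$ with the arcs of $D^+$ whose heads lie in $Y$. The arcs leaving the root of $D[Y]^+$ are then those of $\partial^-(Y)$.

A spanning $s$-arborescence $B$ of $D^+$ is \emph{good} if every nonempty $X\subseteq V$ is entered by at least $k$ arcs not in $B$. In that case $D-A(B)$ has in-degrees at most $k$ and at most $k|X|-k$ arcs inside each nonempty $X$. By Theorem~\ref{frank}, $B-s$ can therefore serve as $B_{k+1}$.

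\section{The extension of a good arborescence}\label{sec-ext}

In this section $D=(V,A)$ satisfies $\Delta^-(D)\le k+1$ and $\gamma(D)\le k+1$.

Let $H\subseteq Y\subseteq V$. A \emph{linkage for $Y$} is a family of arc-disjoint directed paths $F_a$ $(a\in\partial^-(Y))$ in $D^+-Y$, where $F_a$ runs from $s$ to the tail of $a$. Paths with no arcs are allowed. A nonempty set $X\subseteq V\setminus Y$ is \emph{enclosed} if every arc entering $X$ lies on one of these paths or has its tail in $H$. The linkage is \emph{$(H,t)$-cheap} if we can mark at most $t$ vertices on each path so that every enclosed set contains a marked vertex.

\begin{proposition}\label{ext}
Let $t$ be a positive integer, and let $\emptyset\ne H\subseteq Y\subseteq V$. Suppose that $Y$ has an $(H,t)$-cheap linkage and that $B'$ is a good arborescence of $D[Y]^+$. Then $D^+$ has a good arborescence $B$ with $d^+_B(r)\le d^+_{B'}(r)+kt$ for all $r\in H$.
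\end{proposition}

We prepare for the proof with two lemmas. They use the tight-set method from Lov\'asz's proof \cite{Lov} of Edmonds' branching theorem \cite{Edm}. The cut condition below, which allows any number of arborescences, corresponds to the uniform case of the matroid condition of Durand de Gevigney, Nguyen and Szigeti \cite{DNS}.

A \emph{packing} is a family $T_1,\dots,T_m$ of arc-disjoint $s$-arborescences in $D^+$, not necessarily spanning. An arc is \emph{free} if it lies in no $T_j$. For $X\subseteq V$, let $\beta(X)$ be the number of free arcs entering $X$ plus the number of arborescences $T_j$ that meet $X$. The packing is \emph{safe} if $\beta(X)\ge k+1$ for all nonempty $X\subseteq V$. A nonempty set $X$ with $\beta(X)=k+1$ is \emph{tight}.

\begin{observation}\label{obs}
Every safe packing has the following properties.
\begin{itemize}
\item[(a)] Let $uv$ be free, with $u\in V(T_j)$ and $v\notin V(T_j)$. Adding $uv$ to $T_j$ preserves safety if and only if $uv$ enters no tight set met by $T_j$. Tight sets stay tight after a safe addition. Deleting a leaf of $T_j$ preserves safety.
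\item[(b)] If tight sets $X$ and $X'$ intersect, then $X\cap X'$ and $X\cup X'$ are tight, no free arc joins $X\setminus X'$ and $X'\setminus X$, and every $T_j$ meeting both sets meets $X\cap X'$.
\item[(c)] Suppose that $X$ is tight, $\emptyset\ne X'\subseteq X$, and no free arc goes from $X\setminus X'$ to $X'$. Then $X'$ is tight, every free arc entering $X$ has its head in $X'$, and every $T_j$ meeting $X$ meets $X'$.
\item[(d)] If $T_j$ meets a tight set $X$ but does not contain it, then some arc with both ends in $X$ can be safely added to $T_j$.
\end{itemize}
\end{observation}

\begin{proof}
(a) The addition lowers $\beta(X)$ by one if $uv$ enters $X$ and $T_j$ meets $X$. Otherwise it leaves $\beta(X)$ unchanged.

(b) The difference $\beta(X)+\beta(X')-\beta(X\cap X')-\beta(X\cup X')$ counts the free arcs between $X\setminus X'$ and $X'\setminus X$, together with the arborescences that meet $X$ and $X'$ but not $X\cap X'$. By safety it is at most $0$.

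(c) Everything counted by $\beta(X')$ is counted by $\beta(X)$, and $\beta(X')\ge k+1=\beta(X)$.

(d) We may take $X$ minimal with the stated properties. By (c), some free arc $uv$ goes from $X\cap V(T_j)$ to $X\setminus V(T_j)$. If it entered a tight set $X'$ met by $T_j$, then by (b) the set $X\cap X'$ would contradict minimality.
\end{proof}

\begin{lemma}\label{blocks}
For every packing $F_1,\dots,F_m$ there is a safe packing $T_1,\dots,T_m$ with $V(F_j)\subseteq V(T_j)$ for all $j$, together with pairwise disjoint tight sets, called \emph{blocks}, such that:
\begin{itemize}
\item[(i)] every arc of $T_j$ belongs to $F_j$ or has both ends in one block;
\item[(ii)] every block $S$ is entered by a free arc that belongs to some $F_j$ for which $T_j$ meets $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Among safe packings with blocks satisfying (i) and (ii), take one with the most arcs. By \eqref{rho}, the packing with no arcs and no blocks is a candidate. Conditions (i) and (ii) survive the safe addition of an arc inside a block, and the safe addition of an arc of $F_j$ to $T_j$. Indeed, an arc named in (ii) lies inside no block and cannot be safely added to its own arborescence. So neither kind of addition is possible.

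Suppose that some $F_j$ has an arc $uv$ with $u\in V(T_j)$ and $v\notin V(T_j)$. By Observation~\ref{obs}(d), no block contains both $u$ and $v$. Hence $uv$ is free by (i), and so it enters a tight set $S$ met by $T_j$. Choose $S$ maximal.

Let $S'$ be a block meeting $S$. If $u\in S'$, then $uv$ goes from $S'\setminus S$ to $S\setminus S'$, contrary to Observation~\ref{obs}(b). Thus $uv$ enters the tight set $S\cup S'$, which gives $S'\subseteq S$. We may therefore replace the blocks inside $S$ by the single block $S$, keeping (i) and (ii). Now Observation~\ref{obs}(d) adds an arc inside $S$, a contradiction.
\end{proof}

The second lemma shows that only the cuts meeting $H$ need to be checked.

\begin{lemma}\label{repair}
Let $H\subseteq V$ and $R\subseteq A(D^+)$. Suppose that every vertex can be reached from $s$ along arcs of $R$, and that every $S\subseteq V$ meeting $H$ is entered by at least $k$ arcs outside $R$. Then there is a good arborescence in which every arc with tail in $H$ belongs to $R$.
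\end{lemma}

\begin{proof}
Apply Lemma~\ref{blocks} with $m=1$ to a spanning $s$-arborescence $F_1$ with arcs in $R$. The resulting arborescence $T_1$ is good. A block $S$ is entered by exactly $k$ free arcs, and one of them lies in $F_1$. The arcs of $T_1$ entering $S$ also lie in $F_1$. So at most $k-1$ arcs outside $R$ enter $S$, and hence $S\cap H=\emptyset$. The lemma now follows from (i).
\end{proof}

In particular, taking $H=\emptyset$ and $R=A(D^+)$ shows that a good arborescence always exists.

\begin{proof}[Proof of Proposition~\ref{ext}]
Let $U=V\setminus Y$; we may assume $U\ne\emptyset$. Apply Lemma~\ref{blocks} in $D[U]^+$ to the paths $F_a$ of the linkage, obtaining arborescences $T_a$ and blocks. By (i), no arc of $T_a$ has its tail in $Y$. Let $P_a$ be the path in $T_a$ from $s$ to the tail of $a$. By Observation~\ref{obs}(a), the paths $P_a$ also form a safe packing in $D[U]^+$.

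Call an arc with head in $U$ \emph{spare} if it lies on no $P_a$. Let $G$ be the digraph on $U$ formed by the spare arcs with both ends in $U$. A \emph{source} is the vertex set of a strong component of $G$ that no arc of $G$ enters. A \emph{cell} is a source $X$ such that all spare arcs entering $X$ have their tails in $H$.

\begin{claim}\label{owner}
Each cell can be assigned an \emph{owner}, which is a path $P_a$ meeting it, so that no path owns more than $t$ cells.
\end{claim}

\begin{proof}
In this proof, ``free'' and ``tight'' refer to the packing $(T_a)$. Free arcs are spare. Let $X$ be a cell and let $S$ be a block meeting it. No free arc goes from $S\setminus X$ to $S\cap X$. By Observation~\ref{obs}(c), every free arc entering $S$ has its head in $X$, and every $T_a$ meeting $S$ meets $X$. Since some free arc enters $S$, no other cell meets $S$.

Let $\widehat X$ be the union of $X$ and all blocks meeting $X$. These sets are disjoint for distinct cells. An arc entering $\widehat X$ lies inside no block. If it is not free, it therefore lies on some $F_a$. If it is free, then it enters $X$, so its tail is in $H$. Thus $\widehat X$ is enclosed, and it contains a vertex marked on some $F_a$.

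The corresponding arborescence $T_a$ meets $\widehat X$, and hence meets $X$. An arc of $T_a$ entering $X$ has its tail outside $H$, so it is not spare. It thus lies on $P_a$. Let $P_a$ own $X$. Distinct cells use distinct marked vertices, so the claim follows.
\end{proof}

For each $r\in H$, Menger's theorem gives $k$ arc-disjoint paths from the root to $r$ in $D[Y]^+-A(B')$. Fix such paths, call them the \emph{inner paths} of $r$, and let $J(r)\subseteq\partial^-(Y)$ be the set of their first arcs. For $W\subseteq H$, let $\mathcal C(W)$ be the set of cells owned by paths $P_a$ with $a\in\bigcup_{r\in W}J(r)$. Then $|\mathcal C(W)|\le kt|W|$. We say that $r\in H$ \emph{feeds} a cell $X$ if some arc goes from $r$ to $X$.

\begin{claim}\label{order}
There are a partition $W_1,\dots,W_h$ of $H$ and a set $E$ of arcs from $H$ to $U$ with the following properties. At most $kt$ arcs of $E$ leave any one vertex. For each $i$, every cell in $\mathcal C(W_1\cup\dots\cup W_i)$ that is fed by a vertex of $W_i$ is entered by an arc of $E$.
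\end{claim}

\begin{proof}
We choose the parts in reverse order. Let $W\ne\emptyset$ be the set of vertices not yet placed. For $W'\subseteq W$, let $N(W')$ be the set of cells in $\mathcal C(W)$ fed by a vertex of $W'$. Choose a minimal nonempty $W'$ with $|N(W')|\le kt|W'|$; the set $W$ itself is a candidate.

Let $\emptyset\ne\mathcal N\subseteq N(W')$, and let $W''$ consist of the vertices of $W'$ that feed a member of $\mathcal N$. By minimality, $|N(W'\setminus W'')|\ge kt|W'\setminus W''|$. As $\mathcal N$ is disjoint from $N(W'\setminus W'')$, we get $|\mathcal N|\le kt|W''|$. By Hall's theorem, we can choose one arc from $W'$ into each cell of $N(W')$, with at most $kt$ chosen arcs leaving each vertex. Put these arcs into $E$, make $W'$ the last of the parts contained in $W$, and continue with $W\setminus W'$.
\end{proof}

Give each $r\in W_i$ the \emph{level} $\ell(r)=i$. Give $P_a$ the level $\min\{\ell(r):a\in J(r)\}$, which is $\infty$ if there is no such $r$. Renumber the paths as $P_1,\dots,P_m$ in nondecreasing order of level. For a cell $X$, let $j(X)$ be the largest index of a path meeting $X$. Claim~\ref{order}, applied with the owner of $X$, gives
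\begin{equation}\label{levels}
\ell(r)<\ell(P_{j(X)})\quad\text{if $r$ feeds $X$ and no arc of $E$ enters $X$.}
\end{equation}

For $j=1,\dots,m$ in turn, we cut $P_j$ at a vertex $z_j$. The \emph{front} of $P_j$ runs from $s$ to $z_j$, and its \emph{back} runs from $z_j$ to the end. If $\ell(P_j)=\infty$, let $z_j$ be the last vertex of $P_j$. Otherwise, consider the cells $X$ with $j(X)=j$ that are neither entered by $E$ nor met by an earlier front. If there are none, let $z_j=s$. If there are some, let $z_j$ be the last vertex of $P_j$ that lies in one of them. In this last case we denote the cell containing $z_j$ by $X_j$ and call it \emph{special}. By construction, every cell is entered by $E$ or met by a front.

\begin{claim}\label{special}
For each special cell $X_j$ there is a set $E_j$ of arcs of $G[X_j]$ with the following properties. Every vertex of $X_j$ can be reached from the front of $P_j$ along $E_j$. For every nonempty $S_0\subseteq X_j$,
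\begin{equation}\label{cellcut}
|\{\text{spare arcs outside $E_j$ entering $S_0$}\}|+|\{i\ne j: P_i\text{ meets }S_0\}|\ge k .
\end{equation}
\end{claim}

\begin{proof}
In the safe packing $P_1,\dots,P_m$, enlarge $P_j$ by safe additions of arcs inside $X_j$ for as long as possible. Let $T$ be the result and let $E_j$ be the set of added arcs.

Suppose that $X_j\not\subseteq V(T)$. Since $G[X_j]$ is strongly connected, a free arc goes from $X_j\cap V(T)$ to $X_j\setminus V(T)$. It must enter a tight set $S$ met by $T$. By Observation~\ref{obs}(c), the set $S\cap X_j$ is tight and met by $T$. Then Observation~\ref{obs}(d) gives another safe addition, a contradiction.

So $T$ contains $X_j$. All vertices of $P_j$ in $X_j$ lie on the front of $P_j$, which gives the first assertion. The second follows from safety.
\end{proof}

Let $R$ consist of $A(B')$, the set $E$, the sets $E_j$, the arcs of all fronts, and all spare arcs whose tail is outside $H$ and whose head is in no special cell. At most $d^+_{B'}(r)+kt$ arcs of $R$ leave each $r\in H$. It remains to check the two hypotheses of Lemma~\ref{repair}.

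We first check reachability along $R$. If $a\in\partial^-(Y)$ belongs to $B'$, then $P_a$ has infinite level and equals its front. Hence all of $Y$ is reachable. Special cells are reachable by Claim~\ref{special}. Every other source is met by a front, or entered by an arc of $E$, or entered by a spare arc from $\{s\}\cup(Y\setminus H)$. Such a source has a reachable vertex, and its arcs in $G$ belong to $R$, so all its vertices are reachable. Finally, each remaining vertex of $U$ is reached from a source by a path of $G$ whose other vertices lie in no source.

Now let $S\subseteq V$ meet $H$, and choose $r\in S\cap H$ of minimum level.

\smallskip
\noindent{\bf Case 1.} The set $S$ meets no special cell $X_j$ with $\ell(P_j)\le\ell(r)$.

For each $a\in J(r)$, the back of $P_a$ starts outside $S$. Follow it by the inner path of $r$ that begins with $a$. This gives $k$ arc-disjoint paths from outside $S$ to $r$, and they avoid $R$. Hence at least $k$ arcs outside $R$ enter $S$.

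\smallskip
\noindent{\bf Case 2.} Otherwise.

Let $j$ be the least index such that $S$ meets a special cell $X_j$. Then $\ell(P_j)\le\ell(r)$. Apply \eqref{cellcut} to $S_0=S\cap X_j$.

A spare arc counted in \eqref{cellcut} is not in $R$. Its tail lies in $X_j\setminus S$ or, by \eqref{levels}, is a vertex of $H$ of level less than $\ell(r)$. In both cases the arc enters $S$.

A path $P_i$ counted in \eqref{cellcut} has $i<j$, so its front misses $X_j$ and its back meets $S$. The back starts at $s$ or in the special cell $X_i$, and so starts outside $S$ by the choice of $j$. It therefore contains an arc entering $S$, and this arc is neither spare nor in $R$.

All these arcs are distinct, so again at least $k$ arcs outside $R$ enter $S$. Lemma~\ref{repair} completes the proof.
\end{proof}

\section{The logarithmic analogue for the NDT Theorem}\label{sec-up}

In this section we prove the upper bound in Theorem~\ref{main}. Fix $k,\alpha,p,q$ as in Definition~\ref{def}. When we write down a type, entries equal to $0$ are to be omitted, and functions on $\{1,\dots,p\}$ take the value $0$ at $0$.

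\begin{lemma}\label{weights}
\begin{itemize}
\item[(i)] If $\psi$ witnesses the feasibility of some number, then $\psi(y)>0$ for every integer $y$ with $q/k<y\le p$.
\item[(ii)] If $1<\theta<\Lambda$, then there is a positive function $\varphi$ with $\wt\varphi(I)\ge\wt\varphi(O)+1$ for every type and $\wt\varphi(I)\ge\theta\wt\varphi(O)$ for every narrow type.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $1\le x\le p$, let $I$ consist of $x-1$ and $k$ copies of $y$. Since $ky\ge q+1$, the pair $(I,\{x\})$ is a type. Hence $\psi(x)\le\psi(x-1)+k\psi(y)$, and $\psi(y)=0$ would force $\psi=0$.

(ii) Let $\psi$ witness a feasible number greater than $\theta$. A narrow type with $O\ne\emptyset$ has $I=\{y\}$ with $y>q$. By (i), it satisfies the strict inequality $\wt\psi(I)>\theta\wt\psi(O)$. Hence $\varphi(x)=x+C\psi(x)$ works for large $C$.
\end{proof}

\begin{proposition}\label{link}
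For $1<\theta<\Lambda$ there is a constant $c=c(k,\alpha,\theta)$ with the following property. Let $D=(V,A)$ have $n$ vertices, $\Delta^-(D)\le k+1$ and $\gamma(D)\le\alpha$. For every nonempty $H\subseteq V$ and every integer $t\ge1$, there is a set $Y\supseteq H$ that has an $(H,t)$-cheap linkage and satisfies
\[
|Y|\le c\max\{t|H|,\ \theta^{-t}n\}.
\]
\end{proposition}

\begin{proof}
We use two flows. The first assigns types to the vertices. The second is grown until every vertex is either cheap to reach or cut off, somewhat as in the trimming of expanders by Saranurak and Wang \cite{SW}. The constants $c_1,c_2,c_3$ below depend only on $k,\alpha,\theta$.

Give every arc of $D^+-H$ capacity $p$, and join each vertex of $V\setminus H$ to a new sink by an arc of capacity $q$. By \eqref{rho}, each $X\subseteq V\setminus H$ is entered by at least
\[
\rho(X\cup H)-(k+1)|H|\ge\delta|X|-(k+1)|H|
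\]
arcs of $D^+-H$. By the max-flow min-cut theorem, there is an integral flow $\mu$ from $s$ to the sink of value at least $q|V\setminus H|-p(k+1)|H|$. We may assume that its support has no directed cycle. Call an arc $a$ of $D^+-H$ \emph{loaded} if $\mu(a)>0$. Each vertex of $V$ is the tail of at most $p(k+1)$ loaded arcs.

Let $Y_0$ consist of $H$ and the vertices whose arc to the sink is not saturated. Then
\begin{equation}\label{y0}
|Y_0|\le(1+p(k+1))|H| .
\end{equation}
For $v\in V\setminus Y_0$, let $I_v$ and $O_v$ be the multisets of values of $\mu$ on the loaded arcs entering and leaving $v$. Then $(I_v,O_v)$ is a type.

Form a network $N$ from $D^+$ as follows. For each $v\in V\setminus Y_0$, add a node $v'$, redirect the loaded arcs with head $v$ to $v'$, and add $|I_v|$ parallel arcs from $v'$ to $v$. One of these parallel arcs has cost $1$ for each $v$. All other arcs of $N$ have cost $0$, and all capacities are $1$.

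Start with the zero flow $\xi$ in $N$. Let $\dist(z)$ be the least cost of a path from $s$ to $z$ in the residual network, with $\dist(z)=\infty$ if there is none. As long as some $v\in V$ has $\dist(v)<\infty$ and satisfies $v\in Y_0$ or $\dist(v)>t$, send one more unit from $s$ to $v$ along a cheapest residual path. We use two standard facts about such augmentations (see \cite[Chapter~9]{AMO}): they create no residual cycle of negative cost, and they decrease no value $\dist(z)$.

Each vertex receives at most $k+1$ units, so the process stops after $m\le(k+1)n$ steps. No step has negative cost, and each step towards a vertex outside $Y_0$ costs more than $t$. Hence the final flow satisfies
\begin{equation}\label{costlow}
\cost(\xi)\ge t\bigl(m-(k+1)|Y_0|\bigr).
\end{equation}
Let $Y=\{v\in V:\dist(v)=\infty\}$ at the end of the process. Since distances never decrease, $Y$ contains $Y_0$ and every vertex that received a unit. Every $v\in V\setminus Y$ has $\dist(v)\le t$. Decompose $\xi$ into $m$ paths from $s$ and some cycles.

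\begin{claim}\label{cheap}
We have $\rho(Y)=m$, and $Y$ has an $(H,t)$-cheap linkage.
\end{claim}

\begin{proof}
Let $Y^*$ be the set of all nodes of $N$ at infinite distance. Every arc entering $Y^*$ carries flow, and no arc leaving $Y^*$ does.

If $v\in Y$ and $v'\notin Y^*$, then all arcs $v'v$ carry flow, and so do all arcs entering $v'$. The residual arcs entering $v'$ then all come from $v$, which is impossible. If $v\notin Y$ and $v'\in Y^*$, then no flow passes through $v'$, so no arc enters $v'$ from outside $Y^*$. Thus the arcs entering $Y^*$ correspond exactly to $\partial^-(Y)$. Each of the $m$ paths enters $Y^*$ exactly once. Hence $\rho(Y)=m$, and the parts of these paths outside $Y^*$ give a linkage $(F_a)$ for $Y$.

If an arc $yz$ carries flow and $\dist(z)<\infty$, then $\dist(y)+\cost(yz)\le\dist(z)$. Therefore each $F_a$ has cost at most $t$. Mark $v$ on $F_a$ if $F_a$ uses the arc $v'v$ of cost $1$.

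Let $X$ be enclosed. The loaded arcs form no directed cycle, so some $v\in X$ is the head of no loaded arc from $X$. No loaded arc has its tail in $H$. Hence all loaded arcs with head $v$ lie on the linkage. The linkage then uses all $|I_v|$ arcs from $v'$ to $v$, and $v$ is marked.
\end{proof}

By \eqref{rho}, we obtain $0<|Y_0|\le|Y|\le m/\delta$.

\begin{claim}\label{costup}
$\cost(\xi)\le m\bigl(\log_\theta(n/m)+c_3\bigr)$.
\end{claim}

\begin{proof}
The residual network has no negative cycle. So there is an integer function $\pi$ on the nodes of $N$, with $\pi(s)=0$, such that
\[
\pi(z)-\pi(y)\ge\cost(yz)\ \text{ if $yz$ carries flow},\qquad
\pi(z)-\pi(y)\le\cost(yz)\ \text{ otherwise}.
\]
Say that $yz$ \emph{crosses} $i$ if $\pi(y)<i\le\pi(z)$. The function $\pi$ is constant on the cycles of $\xi$ and nondecreasing along its paths. Hence at most $m$ arcs carrying flow cross any given $i$.

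For $i\ge1$, let $V_i=\{v\in V\setminus Y_0:\pi(v)\ge i\}$. The cycles of $\xi$ have cost $0$, and each path has at most $i$ arcs of cost $1$ with head outside $V_{i+1}$. Thus
\begin{equation}\label{costlevel}
\cost(\xi)\le mi+|V_{i+1}|\qquad(i\ge0).
\end{equation}

Take $\varphi$ from Lemma~\ref{weights}(ii). Put $g(v)=\wt\varphi(I_v)-\wt\varphi(O_v)\ge1$ for $v\in V\setminus Y_0$, and put $g_i=\wt g(V_i)$. Then $|V_i|\le g_i$ and $g_1\le c_2n$. Arcs inside $V_i$ cancel in $g_i$, so $g_i$ is at most the sum of $\varphi(\mu(uv))$ over the loaded arcs $uv$ entering $V_i$. We divide these arcs into three classes.

First, at most $p(k+1)|Y_0|\le p(k+1)m/\delta$ of them have $u\in Y_0$.

Second, for at most $(k+1)m$ of them, some arc with head $v$ or $v'$ carries flow and crosses $i$.

Consider any other arc $uv$. Since $\pi(u)<i\le\pi(v)$, either $uv'$ crosses $i$ or all the arcs $v'v$ do. The crossing arcs carry no flow, so they must have cost $1$. It follows that there is only one arc $v'v$, and that $\pi(v)=i$. Hence $(I_v,O_v)$ is narrow, $v\in V_i\setminus V_{i+1}$, and
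\[
\varphi(\mu(uv))=\wt\varphi(I_v)\le\frac{\theta}{\theta-1}\,g(v).
\]
Distinct arcs of this third class have distinct heads.

Altogether, $g_i\le c_1m+\frac{\theta}{\theta-1}(g_i-g_{i+1})$. Equivalently,
\[
g_{i+1}-c_1m\le\theta^{-1}(g_i-c_1m).
\]
Thus $|V_{i+1}|\le c_1m+c_2\theta^{-i}n$ for all $i\ge0$. The claim follows from \eqref{costlevel} with $i=\lceil\log_\theta((k+1)n/m)\rceil$.
\end{proof}

If $m\le t(k+1)|Y_0|$, then \eqref{y0} and $|Y|\le m/\delta$ give the required bound. Otherwise \eqref{costlow} gives $\cost(\xi)\ge(t-1)m$. Claim~\ref{costup} then yields $m\le\theta^{c_3+1-t}n$, and the bound follows again.
\end{proof}

\begin{theorem}\label{upper}
For $1<\theta<\Lambda$ there is a constant $K$ such that $f_k(\alpha,n)\le k\log_\theta n+K$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Choose $\theta_1$ with $\theta<\theta_1<\Lambda$, and let $c$ be the constant of Proposition~\ref{link} for $\theta_1$. Fix an integer $t\ge1$ with $c\theta_1^{-t}\le\theta^{-t}$, and put $K=ct(k+1)\theta^t$. Let $D=(V,A)$ have $n$ vertices, $\Delta^-(D)\le k+1$ and $\gamma(D)\le\alpha$. We show by induction on $n$ that $D^+$ has a good arborescence $B$ with $d_B^+(v)\le k\log_\theta n+K$ for all $v\in V$.

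Let $H=\{v\in V:d_D^+(v)>K\}$. If $H=\emptyset$, any good arborescence will do. Otherwise, since $|H|\le(k+1)n/K$, Proposition~\ref{link} gives a set $Y\supseteq H$ with an $(H,t)$-cheap linkage and $|Y|\le\theta^{-t}n<n$. Apply the induction hypothesis to $D[Y]$, and then apply Proposition~\ref{ext}. In the resulting arborescence $B$, every $r\in H$ satisfies
\[
d_B^+(r)\le k\log_\theta|Y|+K+kt\le k\log_\theta n+K .
\]
The vertices of $V\setminus H$ have out-degree at most $K$ already in $D$.
\end{proof}

\section{Sharpness of the bounds}\label{sec-low}

We keep $k,\alpha,p,q$ as in Definition~\ref{def}. The next theorem and Theorem~\ref{upper} together prove Theorem~\ref{main}, once Theorem~\ref{est} has shown that $1<\Lambda<\infty$.

\begin{theorem}\label{lower}
If $\theta>\Lambda$ is rational, then $f_k(\alpha,n)\ge k\log_\theta n-O(1)$.
\end{theorem}

\begin{proof}
For a type $\tau=(I,O)$, let $I_\tau(x)$ and $O_\tau(x)$ be the multiplicities of $x$ in $I$ and $O$. Put $\theta_\tau=\theta$ if $\tau$ is narrow, and $\theta_\tau=1$ otherwise. Since $\theta$ is not feasible, the minimax theorem gives numbers $m_\tau\ge0$ with
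\begin{equation}\label{dual}
\sum_\tau m_\tau\theta_\tau O_\tau(x)>\sum_\tau m_\tau I_\tau(x)\qquad(1\le x\le p).
\end{equation}
By perturbing and scaling, we may assume that all $m_\tau$ and $\theta m_\tau$ are integers.

We first build a digraph $M_0$ of bounded size, for the moment allowing loops. Take $\theta_\tau m_\tau$ vertices of each type $\tau$. A vertex of type $(I,O)$ has one \emph{inlet} of value $x$ for each element $x$ of $I$, and one \emph{outlet} of value $x$ for each element $x$ of $O$. To \emph{join} an outlet to an inlet of the same value is to add an arc from the vertex of the outlet to the vertex of the inlet. Each inlet and each outlet will be joined at most once. Outlets of $M_0$ that are not joined are called \emph{ports}.

Let $u_x$ be the number of narrow vertices whose inlet has value $x$. The left side of \eqref{dual} counts the outlets of value $x$. The right side equals $u_x/\theta$ plus the number of inlets of value $x$ on non-narrow vertices. So we can join outlets to inlets in such a way that:
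\begin{itemize}
\item[(a)] the joined inlets are exactly those of the non-narrow vertices;
\item[(b)] for each $x$, there are more than $u_x/\theta$ ports of value $x$.
\end{itemize}
Delete all vertices that have no directed path to a vertex with a port. This preserves (a) and (b). If $L$ is the number of remaining vertices, we also have:
\begin{itemize}
\item[(c)] every vertex has a directed path of length less than $L$ to a vertex with a port.
\end{itemize}

Put $g_0=(p(k+1)+1)(k+1)^L$. Free groups are residually finite. Hence there is a finite group $\Gamma$ with elements $\sigma_a$ $(a\in A(M_0))$ such that no nonempty reduced word in the $\sigma_a$ of length at most $g_0$ equals the identity. Let $M$ have vertex set $V(M_0)\times\Gamma$, and an arc from $(u,\sigma)$ to $(v,\sigma\sigma_a)$ for every arc $a=uv$ of $M_0$ and every $\sigma\in\Gamma$. The types, inlets and outlets are inherited from $M_0$. Then $M$ satisfies (a)--(c) with the same $L$ and with its own numbers $u_x$. Its underlying graph has no cycle of length at most $g_0$.

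Now fix $h\ge2$. Put $n_1=k+1$ and $n_{i+1}=\lceil\theta n_i\rceil$. For $1\le i\le h$, let \emph{layer $i$} consist of $n_i$ disjoint copies of $M$. By (b), for each $i<h$ we can join ports of layer $i+1$ to all inlets of the narrow vertices of layer $i$. Add a vertex $r$, and $k+1$ arcs to $r$ from distinct ports of value $p$ in layer $1$. Finally, add $k+1-|I|$ arcs from $r$ to each vertex of type $(I,O)$.

Call the result $D=(V,A)$. It has $O(\theta^h)$ vertices. The narrow vertices of layer $h$ have in-degree $k$, and all other vertices have in-degree $k+1$.

\begin{claim}
$\gamma(D)\le\alpha$.
\end{claim}

\begin{proof}
Let $\emptyset\ne X\subseteq V\setminus\{r\}$. Write $[r,X]$ and $[X,r]$ for the numbers of arcs from $r$ to $X$ and from $X$ to $r$. Let $\iota$ be the number of inlets in $X$ not joined to an outlet in $X$. Let $\omega$ be the total value of the outlets in $X$ not joined to an inlet in $X$. Summing $\sum I-\sum O\ge q$ over the vertices of $X$ gives $p\iota-\omega\ge q|X|$. Therefore
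\begin{equation}\label{count}
|A[X]|=(k+1)|X|-\iota-[r,X]\le\alpha|X|-\omega/p-[r,X].
\end{equation}
Since $\omega\ge p[X,r]$, it follows that $|A[X\cup\{r\}]|\le\alpha|X|$. This deals with all sets containing $r$.

It remains to show that $|A[X]|\le\alpha(|X|-1)$. If $X$ contains two narrow vertices, then $[r,X]\ge2k>\alpha$, and \eqref{count} suffices. So suppose that $X$ contains at most one narrow vertex.

Assume first that $|X|<g_0$. A cycle in the underlying graph of $D[X]$ is too short to lie in one copy of $M$. It therefore uses two arcs between different copies. The heads of these arcs are distinct narrow vertices, which is impossible. Hence $|A[X]|\le|X|-1$.

Assume now that $|X|\ge g_0$. Let $X'$ be the set of vertices of $X$ that have a port of their copy of $M$, or have an arc of that copy leaving $X$. By (c), each vertex of $X$ has a directed path of length less than $L$ to $X'$. In-degrees are at most $k+1$, so
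\[
|X'|\ge|X|/(k+1)^L\ge p(k+1)+1 .
\]
At most one port is joined to an inlet in $X$. Hence $\omega\ge p(k+1)$, and \eqref{count} finishes the proof.
\end{proof}

Let $B_1,\dots,B_{k+1}$ be any decomposition of $D$ into branchings. A vertex of in-degree $k+1$ has exactly one entering arc in each of them. For $j\le k$, the component of $B_j$ containing $r$ is therefore rooted in layer $h$. The path in $B_j$ from this root to $r$ uses no arc leaving $r$. So it enters each of the layers $h-1,\dots,1$ through the inlet of a narrow vertex.

The other $k$ arcs entering such a narrow vertex come from $r$, and one of them belongs to $B_{k+1}$. Different values of $j$ give different narrow vertices, since the paths are arc-disjoint. Thus $d^+_{B_{k+1}}(r)\ge k(h-1)$. For large $n$, we can choose $h=\log_\theta n-O(1)$ with $|V|\le n$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est}]
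We first show that $\lambda$ is feasible. Let $\varphi(x)=\max\{0,x-q/k\}$, which is nonzero at $p$. Consider a type with $\wt\varphi(O)>0$. Then $\wt\varphi(O)\le\sum O-q/k$, and hence
\[
\wt\varphi(I)\ge{\textstyle\sum I}-|I|\,\frac qk\ge\wt\varphi(O)+q-(|I|-1)\frac qk\ge\wt\varphi(O).
\]
If the type is narrow, this gives $\wt\varphi(O)\le\wt\varphi(I)-q$, while $\wt\varphi(I)\le p-q/k$. Therefore
\[
\frac{\wt\varphi(O)}{\wt\varphi(I)}\le1-\frac{q}{p-q/k}=\frac1\lambda .
\]
So $\Lambda\ge\lambda>1$.

For (ii), let $\varphi$ witness a feasible number $\theta$. Put $y=p-jq$ and $w=ky-q=p\,(k-(jk+1)\delta)>0$. Then $\varphi(y)>0$ by Lemma~\ref{weights}(i). The narrow types $(\{x+q\},\{x\})$ give
\begin{equation}\label{chain}
\varphi(p)\ge\theta^j\varphi(y).
\end{equation}
For $0\le i\le p$, put $e_i=\lceil iw/p\rceil$ and $x_i=pe_i-iw\in\{0,\dots,p-1\}$. For $1\le i\le p$, let $I$ consist of $x_i$ and $k$ copies of $y$, and let $O$ consist of $x_{i-1}$ and $e_i-e_{i-1}$ copies of $p$. Then $\sum I-\sum O=ky-w=q$, so $(I,O)$ is a type. Adding the $p$ inequalities $\wt\varphi(I)\ge\wt\varphi(O)$ and using $x_0=x_p=0$, we get $kp\,\varphi(y)\ge w\,\varphi(p)$. With \eqref{chain} this yields $\theta^j\le kp/w$, which is (ii).

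Taking $j=1$ in (ii) and using Bernoulli's inequality gives
\[
\Lambda\le\frac{k}{k-(k+1)\delta}=1+\Bigl(1+\frac1k\Bigr)(\lambda-1)\le\lambda^{1+1/k}.
\]
This completes (i).

For (iii), take $j=1$. Here $\delta=\frac{kb}{(k+1)b+1}$, so $\lambda=kb+1$ and $q=bw$. For $x=p,\,p-w,\dots,\,p-(b-1)w$, let $I$ consist of $x-w$ and $k$ copies of $y$. Then $(I,\{x\})$ is a type, so $\varphi(x)\le\varphi(x-w)+k\varphi(y)$. Since $p-bw=y$, summing gives $\varphi(p)\le(kb+1)\varphi(y)$. By \eqref{chain}, $\theta\le kb+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\delta=\frac{k+1}{d+1}$, and $\alpha>k+\frac1{k+1}$ holds exactly when $d>k+1+\frac1k$. For smaller $d$ we have $f_k(\alpha,n)=o(\log n)$, as noted after Theorem~\ref{est}, and (i) follows.

For $d>k+1+\frac1k$, Theorem~\ref{main} gives the asymptotic formula in (ii) with $c_{k,d}=k/\ln\Lambda$. Since $\ln\Lambda\ge\ln\lambda\ge1-1/\lambda=\frac{k\delta}{k-\delta}$, we have
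\[
c_{k,d}\le\frac{k-\delta}{\delta}=\frac{kd-1}{k+1}<d,
\]
which proves (i). Finally, let $d\to\infty$. Theorem~\ref{est}(ii) with $j=\lceil\delta^{-1/2}\rceil$ gives $\ln\Lambda\le(1+o(1))\delta$. Hence $c_{k,d}\sim k/\delta\sim\frac{kd}{k+1}$.
\end{proof}

\end{document}
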